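\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\hu}{\hat{\mathbf{u}}}

\title{\textbf{Improvement of flatness and one dimensional symmetry in a nonlocal phase separation problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the De Giorgi type problem for the system $(-\Delta)^su=-uv^2$, $(-\Delta)^sv=-vu^2$ in $\R^n$, for every $n$ and every $s\in(0,1)$. A positive solution growing at most like $|x|^s$ depends on only one variable, and it is unique up to rigid motions and scaling. No monotonicity, stability or minimality is assumed. The proof rests on a decay estimate for an energy type excess, obtained from the stationary condition and a sharp Gaussian Poincar\'e inequality.
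\end{abstract}

\section{Introduction}

This paper is concerned with the one dimensional symmetry of classical entire solutions of the nonlocal system
\begin{equation}\label{eq}
(-\Delta)^su=-uv^2,\quad (-\Delta)^sv=-vu^2,\quad u,v>0\quad\text{in }\R^n,
\end{equation}
where $0<s<1$. We prove

\begin{thm}\label{main}
Let $n\ge1$, $0<s<1$, and let $(u,v)$ be a solution of \eqref{eq} such that
\begin{equation}\label{growth}
u(x)+v(x)\le C(1+|x|)^s\quad\text{in }\R^n
\end{equation}
for some constant $C$. Then, after a rotation or reflection, $u$ and $v$ depend only on $x_n$, with $u$ nondecreasing and $v$ nonincreasing.
\end{thm}

The next result completes the classification.

\begin{thm}\label{unique}
Let $n=1$ and $0<s<1$. Up to translations, the reflection $x\mapsto-x$ and the scalings $(u,v)\mapsto\lambda^s(u,v)(\lambda\,\cdot)$, there is exactly one solution of \eqref{eq}--\eqref{growth}. After a translation it satisfies $v(x)=u(-x)$.
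\end{thm}

The exponent in \eqref{growth} is the smallest possible, since Theorem \ref{decay} below shows that no solution is $o(|x|^s)$.

For the Laplacian, the symmetry problem was raised in \cite{BLWZ} and studied in \cite{BTWW,Fa,FS}. K. Wang settled it under linear growth in all dimensions, first for minimizers \cite{W1} and then for all solutions \cite{W2}. For \eqref{eq}, the closest earlier work is that of Wang and Wei \cite{WW}, who carried out a blow down analysis and proved uniqueness of the one dimensional profile for $s>1/4$. The symmetry results known to us for nonlocal systems of this kind are confined to low dimensions and assume monotonicity or stability, see \cite{DP,FaS,WW}. To our knowledge, Theorem \ref{main} was open in every dimension $n\ge2$, even for $s=1/2$, and the uniqueness in Theorem \ref{unique} was open for $s\le1/4$.

Put $a=1-2s$, $z=(x,y)\in\R^{n+1}_+$, $L_a=\operatorname{div}(y^a\nabla\,\cdot)$ and $\partial_y^a=\lim_{y\to0}y^a\partial_y$. We identify $u$ and $v$ with their Caffarelli--Silvestre extensions \cite{CS}, which are $O((1+|z|)^s)$. We normalize $(-\Delta)^s$ so that it equals $-\partial_y^a$; a different normalization only multiplies the solutions by a constant. Rescalings of $(u,v)$ then solve the singularly perturbed problem
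\begin{equation}\label{eqk}
\left\{\begin{aligned}
&L_au=L_av=0&&\text{in }\R^{n+1}_+,\\
&\partial_y^au=\kappa uv^2,\quad\partial_y^av=\kappa vu^2&&\text{on }\R^n.
\end{aligned}\right.
\end{equation}
Uniform H\"older bounds for \eqref{eqk} are due to Terracini, Verzini and Zilio \cite{TVZ1,TVZ2}. The limit $\kappa=+\infty$ was studied by Tortone and Zilio \cite{TZ}, and for $s=1/2$ its free boundary was studied by De Silva and Terracini \cite{DT}.

We take from \cite{W2} the plan of proving a decay estimate and then sliding. Flatness is measured by an energy type excess. The excess is controlled through the stationary condition, and the interaction between $u$ and $v$ is treated as an error bounded by a negative power of $\kappa$. This gives a power decay which is uniform along the interface, and that is enough to start the sliding method. For \eqref{eqk}, testing with $Y\cdot\nabla u$ and $Y\cdot\nabla v$ gives the stationary condition in the form
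\begin{multline}\label{stat}
\int_{\R^{n+1}_+}y^a\Big[(|\nabla u|^2+|\nabla v|^2)\Big(\operatorname{div}Y+\frac{aY^{n+1}}{y}\Big)-2DY(\nabla u,\nabla u)-2DY(\nabla v,\nabla v)\Big]\\
+\kappa\int_{\R^n}u^2v^2\operatorname{div}_xY=0,
\end{multline}
for smooth compactly supported fields $Y$ with $Y^{n+1}=0$ on $\{y=0\}$.

Our decay estimate is proved differently from that of \cite{W2}. There $u-v$ is approximated by one harmonic function. Here $u$ and $v$ overlap in the whole half space, and the natural approximations are two $L_a$-harmonic functions in slit domains. We compare with them through a sharp Poincar\'e inequality instead of a second blow up. For this purpose we insert a Gaussian vector field in \eqref{stat}, as in Poon's frequency formula \cite{P}, and use Ehrhard's rearrangement \cite{E}. Gaussian eigenvalue inequalities go back, in two phase problems, to the parabolic monotonicity formula, see \cite{CK}. Our main new point is to choose the center of the Gaussian so that each phase occupies half of the measure. This removes the need for a sharp Alt--Caffarelli--Friedman formula, which is used in \cite{W1,W2} but, as far as we know, is not available for \eqref{eqk}.

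From now on $\bu=(u,v)$ is a solution of \eqref{eq}--\eqref{growth}, and $x\in\R^n$ is identified with $(x,0)$. Constants $c,C>0$ may vary between lines. They never depend on the center or the radius under consideration. By the local regularity theory in \cite{CabS}, the tangential derivatives of $\bu$ of any order, and $y^a\partial_y$ of these, are continuous up to $\{y=0\}$. The same estimates on balls of radius $(1+|z|)^{-1}$ show that they grow at most polynomially. This justifies the integrations by parts against Gaussian weights below.

\section{The improvement of flatness}

Let $\sigma$ be the standard Gaussian measure on $\R^n$ and let
\[d\gamma=c_s\,y^ae^{-y^2/2}\,dy\,d\sigma(x),\]
with $c_s$ chosen so that $\gamma$ is a probability measure on $\R^{n+1}_+$. The norm and scalar product of $L^2(\gamma)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For $p\in\R^n$, $r>0$ and any function $f$, let $f_{p,r}(z)=f(p+rz)$. Define
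\[H(p,r)=\|\bu_{p,r}\|^2,\quad D(p,r)=\|\nabla\bu_{p,r}\|^2,\quad I(p,r)=c_sr^{2s}\int u_{p,r}^2v_{p,r}^2\,d\sigma,\]
and the \emph{excess}
\[E(p,r)=s-\frac{D(p,r)+I(p,r)}{H(p,r)}.\]
The normalized pair $\hu_{p,r}=H(p,r)^{-1/2}\bu_{p,r}$ solves \eqref{eqk} with
\[\kappa=\kappa(p,r):=r^{2s}H(p,r).\]
The flat configurations are the multiples of
\[\bU_e(z)=\big(U(x\cdot e,y),U(-x\cdot e,y)\big),\qquad U(t,y)=\Big(\frac{\sqrt{t^2+y^2}+t}{2}\Big)^s,\]
where $e\in\R^n$ is a unit vector. Recall that $U$ is the extension of $t_+^s$, and that $\partial_y^aU=0$ for $t>0$.

The following lemma, proved in Section 3, explains why $E$ measures flatness.

\begin{lem}\label{mono}
For $p\in\R^n$ and $0<r\le R$ we have $0\le E(p,R)\le E(p,r)\le s$ and
\begin{gather}
\|\hu_{p,R}-\hu_{p,r}\|^2\le E(p,r)\log\frac Rr,\label{m1}\\
-2E(p,r)\log\frac Rr\le\log\frac{R^{-2s}H(p,R)}{r^{-2s}H(p,r)}\le\frac{E(p,r)}s.\label{m2}
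\end{gather}
In particular,
\begin{equation}\label{m3}
H(p,r)\le H(p,R)\le3(R/r)^{2s}H(p,r).
\end{equation}
Moreover, with $C=C(n,s)$,
\begin{gather}
|\nabla_p\log H(p,r)|\le 2/r,\qquad|\nabla_pE(p,r)|\le C/r,\label{m4}\\
\|\bu_{q,r}-\bu_{p,r}\|\le C|q-p|\,r^{-1}H(p,r)^{1/2}\quad\text{if }|q-p|\le r,\label{m5}\\
|\hu_{p,r}(z)|\le C(1+|z|)^s.\label{m6}
\end{gather}
\end{lem}

We also recall the uniform estimate of \cite{TVZ1,TVZ2}.

\begin{thm}\label{holder}
There is $\alpha=\alpha(n,s)>0$ such that any solution of \eqref{eqk} in $B_1^+$ which is bounded by $M$ has $C^{\alpha}(\overline{B_{1/2}^+})$ norm at most $C(n,s,M)$, independently of $\kappa>0$.
\end{thm}

Let
\[m(p,r)=\sigma\big(\{x\in\R^n:\ u(p+rx)>v(p+rx)\}\big).\]
This is a Gaussian average of a characteristic function, so it is continuous in $(p,r)$. We call $(p,r)$ \emph{balanced} if $m(p,r)=1/2$. Our main estimate is the following.

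\begin{thm}\label{improve}
There are constants $K_0$ and $C$, depending only on $n$ and $s$, with the following properties. There exists a balanced pair $(p,r)$ with $\kappa(p,r)\ge K_0$, and for every such pair:
\begin{enumerate}
\item[(i)] for each $\rho\ge r$ there is a balanced pair $(q,\rho)$ with $|q-p|\le\rho$;
\item[(ii)] whenever $r\le\rho\le R$,
\[E(p,R)\le C\Big(\frac\rho R+\kappa(p,\rho)^{-1/5}\Big);\]
\item[(iii)] every limit of $\hu_{p,R}$ along a sequence $R\to+\infty$ is a positive multiple of a translate of some $\bU_e$.
\end{enumerate}
\end{thm}

Its proof is postponed to Section 4. We first use it to describe $\bu$ around the whole interface.

\begin{thm}\label{decay}
There exist a unit vector $e$ and constants $A,r_0,C>0$, $\theta\in(0,s)$ such that the set $\Gamma=\{p:\ m(p,r_0)=1/2\}$ is not empty and
\begin{equation}\label{asym}
|\bu(p+z)-A\bU_e(z)|\le C(1+|z|)^{s-\theta}\quad\text{for all }p\in\Gamma,\ z\in\overline{\R^{n+1}_+}.
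\end{equation}
\end{thm}

\begin{proof}
Let $(p,r)$ be balanced with $\kappa(p,r)\ge K_0$. By \eqref{m3}, $\kappa(p,\rho)\ge K_0(\rho/r)^{2s}$ for $\rho\ge r$. Taking $\rho=\sqrt{rR}$ in Theorem \ref{improve}(ii), we get
\[E(p,R)\le C(r/R)^{s/5}\quad\text{for all }R\ge r.\]
Now sum \eqref{m1} and \eqref{m2} over dyadic scales. We find that $R^{-s}\bu_{p,R}$ converges in $L^2(\gamma)$ to some $\bw\ne0$ as $R\to+\infty$, and
\begin{equation}\label{rate}
\|R^{-s}\bu_{p,R}-\bw\|\le C(n,s)\|\bw\|(r/R)^{s/10}\quad\text{for }R\ge r.
\end{equation}
Since the limit exists along all $R\to+\infty$, it is homogeneous of degree $s$. Hence Theorem \ref{improve}(iii) gives $\bw=A\bU_e$ with $A>0$.

By \eqref{m5}, $R^{-s}\bu_{q,R}\to\bw$ for every $q\in\R^n$. Letting $R\to+\infty$ in \eqref{m3}, we obtain $H(q,\rho)\ge\frac13\|\bw\|^2\rho^{2s}$ for all $q$ and $\rho$. We can therefore fix $r_0\ge r$ such that $\kappa(q,r_0)\ge K_0$ for all $q$. The set $\Gamma$ is not empty by Theorem \ref{improve}(i). The first part of the proof applies to $(p,r_0)$ for every $p\in\Gamma$, with the same limit $\bw$.

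Thus, for $p\in\Gamma$ and $R\ge r_0$, the function $R^{-s}\bu_{p,R}-\bw$ is $O(R^{-s/10})$ in $L^2(\gamma)$. By \eqref{m6} and Theorem \ref{holder}, it is uniformly bounded in $C^\alpha(\overline{B_2^+})$. By interpolation it is $O(R^{-\theta})$ in $L^\infty(B_1^+)$ for some $\theta\in(0,s)$, uniformly in $p$. Taking $R=\max\{|z|,r_0\}$ gives \eqref{asym}.
\end{proof}

\section{Some a priori estimates}

Write $X=z\cdot\nabla$. If $\bu$ solves \eqref{eqk}, testing with $\varphi e^{-|z|^2/2}$ gives
\begin{equation}\label{weak}
\langle Xu,\varphi\rangle=\langle\nabla u,\nabla\varphi\rangle+c_s\kappa\int uv^2\varphi\,d\sigma,
\end{equation}
and similarly for $v$.

\begin{proof}[Proof of Lemma \ref{mono}]
The pair $\bu_{p,r}$ solves \eqref{eqk} with $\kappa=r^{2s}$, and $r\partial_r\bu_{p,r}=X\bu_{p,r}$. So \eqref{weak} gives
\begin{equation}\label{H'}
r\partial_r\|v_{p,r}\|^2=2\big(\|\nabla v_{p,r}\|^2+I\big),\qquad r\partial_rH=2(D+2I).
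\end{equation}
Next take $Y=e^{-|z|^2/2}z$ in the stationary condition \eqref{stat} for $\bu_{p,r}$. We get
\[\int(|z|^2-n+1-a)|\nabla\bu_{p,r}|^2d\gamma+c_sr^{2s}\int(|x|^2-n)u_{p,r}^2v_{p,r}^2\,d\sigma=2\|X\bu_{p,r}\|^2.\]
Writing $D$ and $I$ in the original variables and differentiating the weights, we see that the two terms on the left are $r\partial_rD$ and $r\partial_rI-2sI$. Hence
\[r\partial_r(D+I)=2\|X\bu_{p,r}\|^2+2sI.\]
Let $N=(D+I)/H=s-E$ and $\tilde N=(D+2I)/H=\langle X\hu_{p,r},\hu_{p,r}\rangle$. Then $0\le N\le\tilde N$ and $r\partial_r\hu_{p,r}=X\hu_{p,r}-\tilde N\hu_{p,r}$. Therefore
\begin{equation}\label{N'}
r\partial_rN=2\|X\hu_{p,r}\|^2-2N\tilde N+\frac{2sI}H\ge2\|r\partial_r\hu_{p,r}\|^2+\frac{2sI}H.
\end{equation}
So $N$ is nondecreasing. If $N(p,r)>s$ for some $r$, then \eqref{H'} makes $H(p,R)$ grow like a power of $R$ higher than $2s$, against \eqref{growth}. Thus $0\le E\le s$.

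Integrating \eqref{N'} gives \eqref{m1}, by the Cauchy--Schwarz inequality. It also gives $\int_r^\infty2(I/H)\,d\rho/\rho\le E(p,r)/s$. Since $r\partial_r\log(r^{-2s}H)=2(I/H-E)$, we obtain \eqref{m2} and \eqref{m3}.

We have $r\nabla_p\bu_{p,r}=\nabla_x\bu_{p,r}$ and $D\le sH$. This gives the first bound in \eqref{m4}, and then \eqref{m5}. Differentiating the weights in $p$ and using $|x|e^{-|z|^2/2}\le Ce^{-|z|^2/8}$, we get
\[r|\nabla_p(D+I)(p,r)|\le C(D+I)(p,2r)\le CH(p,r),\]
which gives the second bound in \eqref{m4}. Finally, the even reflections of $u$ and $v$ are subsolutions for $\operatorname{div}(|y|^a\nabla\,\cdot)$. The local maximum principle \cite{FKS} gives $\sup_{B_R^+}|\bu_{p,r}|^2\le CH(p,Rr)$, and \eqref{m6} follows from \eqref{m3}.
\end{proof}

We will use the barrier
\begin{equation}\label{barrier}
b(z)=|x|^2+\Big(1+\frac n{1+a}\Big)y^{2s}-\frac n{1+a}y^2.
\end{equation}
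It satisfies $L_ab=0$ and $b\ge|z|^2$ in $B_1^+$, and $\partial_y^ab$ is a positive constant.

\begin{lem}\label{liouville}
Suppose $w$ is continuous in $\overline{\R^{n+1}_+}$, $L_aw=0$, $w=0$ on $\R^n$ and $|w|\le C(1+|z|)^s$. Then $w\equiv0$.
\end{lem}

\begin{proof}
By the maximum principle, $|w(z)|\le CR^sb(z/R)$ in $B_R^+$ for $R\ge1$. Let $R\to+\infty$.
\end{proof}

Let $\mathcal H$ be the space of functions $w$ with $w,\nabla w\in L^2(\gamma)$. Since $y^{-a}$ is integrable near $0$, each $w\in\mathcal H$ is a continuous curve $y\mapsto w(\cdot,y)$ in $L^2(\sigma)$ up to $y=0$. This defines a bounded trace operator. Integration by parts gives $\||z|w\|\le C(\|w\|+\|\nabla w\|)$, so the embedding of $\mathcal H$ in $L^2(\gamma)$ is compact. Let $\Phi(t)=\sigma(\{x_n<t\})$.

\begin{lem}\label{poincare}
Let $w\in\mathcal H$ be nonnegative.
\begin{enumerate}
\item[(i)] If $\sigma(\{w(\cdot,0)>0\})\le\Phi(t)$ with $t\ge0$, then $\|\nabla w\|\ge(\sqrt s-t/2)\|w\|$.
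\item[(ii)] There is $\eta=\eta(n,s)>0$ such that, if $\sigma(\{w(\cdot,0)>\eta\|w\|\})\le\eta$, then $\|\nabla w\|^2\ge\frac32s\|w\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal H_0$ consist of the functions in $\mathcal H$ whose trace vanishes on $\{x_n<0\}$. The function $U=U(x_n,y)$ belongs to $\mathcal H_0$. It is $L_a$-harmonic, homogeneous of degree $s$, and $\partial_y^aU=0$ on $\{x_n>0\}$. Hence
\[\langle\nabla U,\nabla\varphi\rangle=\langle XU,\varphi\rangle=s\langle U,\varphi\rangle\quad\text{for all }\varphi\in\mathcal H_0.\]
By compactness, $\|\nabla\varphi\|^2/\|\varphi\|^2$ has a nonnegative minimizer in $\mathcal H_0$. It is not orthogonal to $U>0$, so the minimum equals $s$. The same argument with $y^{2s}$ in place of $U$ shows that the minimum among functions with zero trace is $2s$.

(i) For $f\ge0$ on $\R^n$, let $f^*$ be the nondecreasing function of $x_n$ having the same distribution as $f$ under $\sigma$. The map $f\mapsto f^*$ preserves the norm of $L^2(\sigma)$ and does not increase distances in this space. By Ehrhard's inequality \cite{E}, $\int|\nabla f^*|^2d\sigma\le\int|\nabla f|^2d\sigma$.

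Define $w^*(\cdot,y)=w(\cdot,y)^*$. Ehrhard's inequality controls $\nabla_xw^*$, and the contraction property controls $\partial_yw^*$. Thus $\|w^*\|=\|w\|$ and $\|\nabla w^*\|\le\|\nabla w\|$. The trace of $w^*$ is $w(\cdot,0)^*$, which vanishes on $\{x_n<-t\}$. Consequently
\[\tilde w(x,y)=e^{tx_n/2-t^2/4}\,w^*(x-te_n,y)\]
belongs to $\mathcal H_0$. A change of variables gives $\|\tilde w\|=\|w\|$ and $\|\nabla\tilde w\|\le\|\nabla w\|+\frac t2\|w\|$. Since $\|\nabla\tilde w\|\ge\sqrt s\|\tilde w\|$, (i) follows.

(ii) Otherwise there are $w_k$ with $\|w_k\|=1$ and $\|\nabla w_k\|^2<\frac32s$, whose traces tend to $0$ in measure. A weak limit $w$ has zero trace, $\|w\|=1$ and $\|\nabla w\|^2\le\frac32s<2s$. This is impossible.
\end{proof}

The next lemma is where the interaction enters as a small error.

\begin{lem}\label{pinch}
If $(p,r)$ is balanced, then $E(p,r)\le C(n,s)\,\kappa(p,r)^{-1/5}$.
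\end{lem}

\begin{proof}
Write $\hu_{p,r}=(\hat u,\hat v)$, $\kappa=\kappa(p,r)$ and $\delta=\kappa^{-1/5}$. Since $E\le s$, we may assume that $\delta$ is small. We have
\begin{equation}\label{seg}
c_s\kappa\int\hat u^2\hat v^2\,d\sigma=\frac IH\le s.
\end{equation}
Hence the subset of $\R^n$ where both $\hat u$ and $\hat v$ exceed $\delta$ has measure at most $C\kappa^{-1}\delta^{-4}=C\delta$. Outside this set, $\hat u>\delta$ implies $\hat u>\hat v$, and $\hat v>\delta$ implies $\hat u\le\hat v$. As $m(p,r)=1/2$, each of $\{\hat u>\delta\}$ and $\{\hat v>\delta\}$ has measure at most $\frac12+C\delta\le\Phi(C'\delta)$.

Lemma \ref{poincare}(i), applied to $(\hat u-\delta)_+$, gives
\[\|\nabla\hat u\|\ge(\sqrt s-C\delta)(\|\hat u\|-\delta)\ge\sqrt s\,\|\hat u\|-C\delta.\]
The same holds for $\hat v$. Since $\|\hat u\|^2+\|\hat v\|^2=1$, we conclude that $D/H\ge s-C\delta$.
\end{proof}

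\section{Blow down at balanced points}

In this section we prove Theorem \ref{improve}. Consider any sequence $(p_k,r_k)$ with $\kappa(p_k,r_k)\to+\infty$. By \eqref{m3} and \eqref{m4}, also $\kappa(p_k+r_kq,r_k\rho)\to+\infty$, locally uniformly in $q\in\R^n$ and $\rho>0$.

By \eqref{m6} and Theorem \ref{holder}, a subsequence of $\hu_{p_k,r_k}=(\hat u_k,\hat v_k)$ converges locally uniformly in $\overline{\R^{n+1}_+}$, and in $L^2(\gamma)$, to a pair $\bw=(w_1,w_2)$. We call $\bw$ a \emph{blow down limit}. Its components are nonnegative, $L_a$-harmonic and $O((1+|z|)^s)$, and $\|\bw\|=1$. By \eqref{seg}, which holds for all pairs $(p,r)$, the open sets
\[\omega_i=\{x\in\R^n:\ w_i(x,0)>0\},\qquad i=1,2,\]
are disjoint. From $D\le sH$ and lower semicontinuity,
\begin{equation}\label{limfreq}
\|\nabla\bw_{q,\rho}\|^2\le s\|\bw_{q,\rho}\|^2\quad\text{for all }q\in\R^n,\ \rho>0.
\end{equation}
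By Fatou's lemma,
\begin{equation}\label{fatou}
\begin{aligned}
\liminf_k m(p_k+r_kq,r_k\rho)&\ge\sigma\big((\omega_1-q)/\rho\big),\\
\limsup_k m(p_k+r_kq,r_k\rho)&\le1-\sigma\big((\omega_2-q)/\rho\big).
\end{aligned}
\end{equation}
The compactness arguments in Lemmas \ref{flat} and \ref{propagate} allow the solution to vary with $k$, because the constants in Lemmas \ref{mono} and \ref{pinch} depend only on $n$ and $s$.

\begin{lem}\label{onephase}
If $\omega_2$ is empty, then $w_2\equiv0$ and $\omega_1$ has full measure. The same holds with the indices exchanged.
\end{lem}

\begin{proof}
Lemma \ref{liouville} gives $w_2\equiv0$. So $w_1\not\equiv0$, and \eqref{limfreq} holds for $w_1$ alone. If $\R^n\setminus\omega_1$ had a density point $q$, Lemma \ref{poincare}(ii) would apply to $(w_1)_{q,\rho}$ for small $\rho$, contradicting \eqref{limfreq}.
\end{proof}

\begin{lem}\label{flat}
If the pairs $(p_k,r_k)$ are balanced, then $\bw$ is a positive multiple of some $\bU_e$.
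\end{lem}

\begin{proof}
\emph{Step 1.} Suppose that $(p_k+r_kq_k,r_k)$ is balanced and $q_k\to q$ along a subsequence. By Lemma \ref{pinch} the excess of this pair tends to $0$. Then \eqref{m1} and \eqref{m2} give $\bw_{q,\rho}=\rho^s\bw_{q,1}$ for all $\rho\ge1$. Thus $\bw$ is homogeneous of degree $s$ about $q$.

In particular this holds for $q=0$, so $\omega_1$ and $\omega_2$ are cones. For any other such $q$, subtracting the two Euler identities gives $q\cdot\nabla\bw\equiv0$.

\emph{Step 2.} Both cones are nonempty. Otherwise Lemma \ref{onephase} and \eqref{fatou} would force $m(p_k,r_k)$ to tend to $0$ or $1$. An open cone contains arbitrarily large balls. So there are nonempty open sets $V_1,V_2$ with $\sigma(\omega_i-q)>1/2$ for $q\in V_i$.

By \eqref{fatou} and the intermediate value theorem, each segment joining $V_1$ to $V_2$ contains, for large $k$, a point $q_k$ as in Step 1. Hence each such segment meets the linear space
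\[S=\{q\in\R^n:\ q\cdot\nabla\bw\equiv0\}.\]
If $\dim S\le n-2$, we could pick $q_1\in V_1\setminus S$ and $q_2\in V_2$ outside the span of $S$ and $q_1$. The segment between them would miss $S$. Thus $\dim S\ge n-1$.

It follows that the traces of $w_1$ and $w_2$ are $c_1(x\cdot e)_+^s$ and $c_2(x\cdot e)_-^s$, for a unit vector $e$ and $c_1,c_2>0$. By Lemma \ref{liouville}, $\bw=(c_1U(x\cdot e,y),c_2U(-x\cdot e,y))$.

\emph{Step 3.} Each $w_i$ vanishes where $\partial_y^aw_i\ne0$. Integrating by parts and using homogeneity, we get for $t\in\R$
\[\|\nabla\bw_{te,1}\|^2=\langle X\bw_{te,1},\bw_{te,1}\rangle=s\|\bw_{te,1}\|^2-t\langle\partial_e\bw_{te,1},\bw_{te,1}\rangle.\]
By \eqref{limfreq}, $t\langle\partial_e\bw_{te,1},\bw_{te,1}\rangle\ge0$ for all $t$. Letting $t\to0$ from both sides,
\[0=\langle\partial_e\bw,\bw\rangle=(c_1^2-c_2^2)\langle\partial_tU,U\rangle.\]
Since $U$ and $\partial_tU$ are positive for $y>0$, we obtain $c_1=c_2$.
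\end{proof}

\begin{lem}\label{propagate}
There is $K_1=K_1(n,s)$ such that, if $(p,r)$ is balanced, $\kappa(p,r)\ge K_1$ and $r\le\rho\le2r$, then there is a balanced pair $(q,\rho)$ with $|q-p|\le r$.
\end{lem}

\begin{proof}
Take a sequence of counterexamples with $\kappa(p_k,r_k)\to+\infty$ and $\rho_k/r_k\to\lambda\in[1,2]$. By Lemma \ref{flat}, a subsequence of $\hu_{p_k,r_k}$ converges to a multiple of $\bU_e$. Then $m(p_k\pm r_ke,\rho_k)\to\Phi(\pm1/\lambda)$. So for large $k$, the function $m(\cdot,\rho_k)$ takes the value $1/2$ between $p_k-r_ke$ and $p_k+r_ke$, a contradiction.
\end{proof}

It remains to find a first balanced pair. This amounts to showing that neither component is lost at infinity.

\begin{lem}\label{start}
For every $K$ there is a balanced pair $(p,r)$ with $\kappa(p,r)\ge K$.
\end{lem}

\begin{proof}
Assume that this fails for some $K$. By \eqref{m3}, $\kappa(0,R)\to+\infty$ as $R\to+\infty$. Let $\bw$ be a blow down limit of $\hu_{0,R_k}$, where $R_k\to+\infty$.

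Suppose that both $\omega_i$ are nonempty. Choose $q_i\in\omega_i$ and $\rho$ so small that $\sigma((\omega_i-q_i)/\rho)>1/2$. By \eqref{fatou}, for large $k$ there is a balanced pair $(R_kq,R_k\rho)$ with $q$ on the segment $[q_1,q_2]$. This contradicts our assumption.

By Lemma \ref{onephase}, one component of every such $\bw$ therefore vanishes identically. So the continuous function $R\mapsto\|v_{0,R}\|^2/H(0,R)$ has no limit points at infinity other than $0$ and $1$, and hence converges. By symmetry we may assume that it tends to $0$. Then $w_1>0$ a.e. on $\R^n$ for every such $\bw$.

We claim that, for all large $R$,
\begin{equation}\label{fast}
\|\nabla v_{0,R}\|^2+I(0,R)\ge\tfrac32s\|v_{0,R}\|^2.
\end{equation}
If this fails along $R_k\to+\infty$, then $V_k=v_{0,R_k}/\|v_{0,R_k}\|$ satisfies
\[\|\nabla V_k\|^2+c_s\kappa(0,R_k)\int\hat u_k^2V_k^2\,d\sigma<\tfrac32s.\]
Along a subsequence $\hat u_k\to w_1>0$ a.e. on $\R^n$, so the traces of $V_k$ tend to $0$ in measure. This contradicts Lemma \ref{poincare}(ii) and proves \eqref{fast}.

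By \eqref{H'} and \eqref{fast}, $\|v_{0,R}\|^2\ge cR^{3s}$ for large $R$. This contradicts \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{improve}]
Let $K_0=8K_1$. A balanced pair with $\kappa\ge K_0$ exists by Lemma \ref{start}. Let $(p,r)$ be any such pair. By \eqref{m4} and \eqref{m3},
\begin{equation}\label{near}
\kappa(q,\rho)\ge\tfrac18\kappa(p,\rho)\ge K_1\quad\text{if }\rho\ge r,\ |q-p|\le\rho.
\end{equation}

(i) For $\rho\le2r$ this is Lemma \ref{propagate}. For $\rho>2r$, assume inductively that $(q',\rho/2)$ is balanced and $|q'-p|\le\rho/2$. By \eqref{near}, Lemma \ref{propagate} applies to this pair. It gives a balanced pair $(q,\rho)$ with $|q-q'|\le\rho/2$.

(ii) Take $q$ as in (i). Using \eqref{m4}, the monotonicity of $E$, Lemma \ref{pinch} and \eqref{near},
\[E(p,R)\le E(q,R)+C\frac\rho R\le E(q,\rho)+C\frac\rho R\le C\kappa(p,\rho)^{-1/5}+C\frac\rho R.\]

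(iii) Given $R_k\to+\infty$, take balanced pairs $(q_k,R_k)$ with $|q_k-p|\le R_k$. By \eqref{near}, $\kappa(q_k,R_k)\to+\infty$, so Lemma \ref{flat} applies to $\hu_{q_k,R_k}$. Finally, $\hu_{p,R_k}$ differs from $\hu_{q_k,R_k}$ by a bounded translation and by a factor bounded above and below.
\end{proof}

\section{One dimensional symmetry}

We now use the sliding method, as was done for the Laplacian in \cite{FS,W1}. After an orthogonal change of variables and a scaling, Theorem \ref{decay} holds with $e=e_n$ and $A=1$. Fix a unit vector $\xi\in\R^n$ with $\xi_n>0$. Constants may now depend on $\xi$ and on the solution.

For any $x\in\R^n$ and large $\tau$, \eqref{asym} shows that $u>v$ on the ball of $\R^n$ with center $x+\tau\xi$ and radius $c\tau$. Hence $m(x+\tau\xi,r_0)\to1$ as $\tau\to+\infty$. Similarly it tends to $0$ as $\tau\to-\infty$. Therefore \emph{every $x\in\R^n$ can be written as $p+\tau\xi$ with $p\in\Gamma$ and $\tau\in\R$.}

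\begin{lem}\label{far}
There are $L,C>0$ such that, for all $p\in\Gamma$ and $\tau\ge L$,
\[\partial_\xi u(p+\tau\xi)>0,\qquad\partial_\xi v(p-\tau\xi)<0,\qquad v(p+\tau\xi)+u(p-\tau\xi)\le C\tau^{-3s}.\]
\end{lem}

\begin{proof}
By symmetry it suffices to consider $p+\tau\xi$. The pair $(\tilde u,\tilde v)=\tau^{-s}\bu_{p,\tau}$ solves \eqref{eqk} with $\kappa=\tau^{4s}$. By \eqref{asym} it converges locally uniformly to $\bU_{e_n}$ as $\tau\to+\infty$, uniformly in $p\in\Gamma$. Let $\delta=\xi_n/4$. For large $\tau$ we have $\tilde u\ge c$ on $B_{3\delta}(\xi)\cap\R^n$.

Let $x_0\in B_{2\delta}(\xi)\cap\R^n$ and $\bar v=C_1b(\cdot-x_0)+C_2/\kappa$, with $b$ as in \eqref{barrier}. Choose $C_1$ so that $\bar v\ge\tilde v$ on the curved boundary of $B_\delta^+(x_0)$. Then choose $C_2$ so that $\partial_y^a\bar v\le c^2C_2\le\kappa\tilde u^2\bar v$ on its flat boundary. By comparison, $\tilde v(x_0)\le C_2/\kappa$. For $x_0=\xi$ this gives $v(p+\tau\xi)\le C\tau^{-3s}$.

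The functions $f=\partial_\xi\tilde u$ and $g=\partial_\xi\tilde v$ are $L_a$-harmonic. They are bounded in $L^2(\gamma)$ because $D\le sH$, and they satisfy
\[\partial_y^af=\kappa\tilde v^2f+2\kappa\tilde u\tilde vg,\qquad\partial_y^ag=\kappa\tilde u^2g+2\kappa\tilde u\tilde vf.\]
On $B_{2\delta}(\xi)\cap\R^n$ the coefficients $\kappa\tilde v^2$ and $\kappa\tilde u\tilde v$ are uniformly bounded, and $\kappa\tilde u^2\ge0$. By Kato's inequality, $h=|f|+|g|$ is a weak subsolution with $\partial_y^ah\ge-Ch$ there.

The De Giorgi--Nash--Moser estimates for this boundary problem (see \cite{JLX}) bound $h$ in $B_\delta^+(\xi)$. Then $\partial_y^af$ is bounded, and the same estimates give a uniform H\"older bound for $f$ in $B_{\delta/2}^+(\xi)$. Hence $f(\xi)\to s\xi_n^s>0$ as $\tau\to+\infty$, uniformly in $p$.
\end{proof}

For $t>0$ put $(u^t,v^t)=\bu(\cdot+t\xi)$, and
\[\phi^t=u-u^t,\qquad\psi^t=v^t-v.\]

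\begin{lem}\label{mp}
If $\min\{\phi^t,\psi^t\}\le0$ on $\R^n$, then $\phi^t\le0$ and $\psi^t\le0$.
\end{lem}

\begin{proof}
At points of $\R^n$ where $\phi^t>0$ we have $u>u^t$ and $v\ge v^t$. So $\partial_y^a\phi^t=uv^2-u^t(v^t)^2\ge0$ there. Let $f=\phi^t_{0,R}$. Subtract the identities \eqref{weak} for the two solutions, with test function $f_+$. We get
\[R\partial_R\|f_+\|^2=2\langle Xf,f_+\rangle\ge0.\]
On the other hand, \eqref{m5} gives $\|f\|\le CtR^{s-1}\to0$ as $R\to+\infty$. Hence $f_+\equiv0$. The proof for $\psi^t$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $x=p+\tau\xi$ with $p\in\Gamma$. By Lemma \ref{far}, $\phi^t(x)<0$ if $\tau\ge L$, and $\psi^t(x)<0$ if $\tau\le-L-t$. So the hypothesis of Lemma \ref{mp} needs to be checked only for
\begin{equation}\label{strip}
-L-t\le\tau\le L.
\end{equation}

Let $F(\lambda)=\lambda_+^s-\lambda_-^s$, which is strictly increasing. If $t\ge\max\{L,1\}$ and \eqref{strip} holds, then $\lambda=\tau/t\in[-2,1]$, and \eqref{asym} gives
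\[t^{-s}(\phi^t+\psi^t)(x)=\xi_n^s\big(F(\lambda)-F(\lambda+1)\big)+O(t^{-\theta}).\]
This is negative for large $t$, uniformly in $x$. By Lemma \ref{mp},
\[T=\inf\{t_0>0:\ \phi^t\le0\text{ and }\psi^t\le0\text{ for all }t\ge t_0\}\]
is finite.

Assume $T>0$. Then $\phi^T,\psi^T\le0$ by continuity. By Lemma \ref{mp}, there are $t_k\uparrow T$ and $x_k=p_k+\tau_k\xi$, with $p_k\in\Gamma$, at which both $\phi^{t_k}$ and $\psi^{t_k}$ are positive. By \eqref{strip}, we may assume $\tau_k\to\tau_*$. By \eqref{asym} and interior estimates, a subsequence of $\bu(p_k+\cdot)$ converges in $C^2_{loc}(\R^n)$ to a nonnegative pair $(\tilde u,\tilde v)$. This pair solves the two equations in \eqref{eq} and satisfies \eqref{asym} with $p=0$.

The corresponding differences $\tilde\phi^T$ and $\tilde\psi^T$ are nonpositive, and both vanish at $x_*=\tau_*\xi$. The equation then gives $(-\Delta)^s\tilde\phi^T(x_*)=0$. Since $x_*$ is a global maximum point, the integral formula for $(-\Delta)^s$ forces $\tilde\phi^T\equiv0$. Thus $\tilde u$ is periodic in the direction $\xi$, whereas $\tilde u(\tau\xi)\to+\infty$ by \eqref{asym}. This contradiction shows that $T=0$.

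Hence $\partial_\xi u\ge0\ge\partial_\xi v$ for every $\xi$ with $\xi_n>0$. Letting $\xi\to\pm e_i$ for $i<n$, we obtain $\partial_iu=\partial_iv=0$.
\end{proof}

\section{The one dimensional profile}

In this section $n=1$, and we prove Theorem \ref{unique}. We write $\mathcal D=-(-\Delta)^s$.

\begin{proof}[Proof of uniqueness]
Let $(u_i,v_i)$, $i=1,2$, be two solutions. After reflection and scaling, both have $e=1$ and $A=1$ in Theorem \ref{decay}. By Theorem \ref{main} and Lemma \ref{far}, $u_i$ is nondecreasing, $v_i$ is nonincreasing, and both have range $(0,+\infty)$. After a translation we may assume $u_1(0)=u_2(0)$. For large $|x|$,
\begin{equation}\label{1d}
|u_i-x_+^s|+|v_i-x_-^s|\le C|x|^{s-\theta},\qquad u_iv_i\le C|x|^{-2s}.
\end{equation}
For $t\ge0$ let $(\bar u,\bar v)=(u_1,v_1)(\cdot+t)$, $\phi=u_2-\bar u$ and $\psi=\bar v-v_2$. Then
\begin{equation}\label{diff}
\begin{aligned}
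\mathcal D\phi&=v_2^2\phi-\bar u(\bar v+v_2)\psi\ge v_2^2\phi-2\bar u\bar v\,\psi_+,\\
\mathcal D\psi&=\bar u^2\psi-v_2(\bar u+u_2)\phi\ge\bar u^2\psi-2u_2v_2\,\phi_+.
\end{aligned}
\end{equation}

\emph{Step 1: a supersolution.} Fix $\beta\in(s-\theta,s)$. By concavity, $x_+^\beta\le1-\beta/s+(\beta/s)x_+^s$, with equality only at $x=1$. Since $\mathcal Dx_+^s=0$ for $x>0$, it follows that $\mathcal Dx_+^\beta<0$ at $x=1$. Put
\[g(x)=x_+^\beta+\varepsilon x_-^\beta,\qquad h(x)=g(-x).\]
By homogeneity, for all small $\varepsilon>0$,
\[\mathcal Dg\le-c\,x^{\beta-2s}\ \text{ for }x>0,\qquad\mathcal Dg\le C|x|^{\beta-2s}\ \text{ for }x<0,\]
with $c$ and $C$ independent of $\varepsilon$. We claim that $\varepsilon$ and then $L$ can be chosen, independently of $t\ge0$, so that outside $J_t=[-t-L,L]$
\begin{equation}\label{super}
\mathcal Dg<v_2^2g-2\bar u\bar v\,h,\qquad\mathcal Dh<\bar u^2h-2u_2v_2\,g.
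\end{equation}
Let $x>L$. By \eqref{1d}, $2\bar u\bar vh\le C\varepsilon x^{\beta-2s}$, so the first inequality holds for small $\varepsilon$. Also $\bar u^2h\ge\frac\varepsilon4x^{\beta+2s}$, while $\mathcal Dh+2u_2v_2g\le Cx^{\beta-2s}$. So the second holds for large $L$.

Let $x<-t-L$. Now $2u_2v_2g\le C\varepsilon|x|^{\beta-2s}$, which gives the second inequality. Also $v_2^2g\ge\frac\varepsilon4|x|^{\beta+2s}$, while $\mathcal Dg+2\bar u\bar vh\le C|x|^\beta$. This gives the first and proves \eqref{super}.

\emph{Step 2: if $\phi,\psi\le0$ on $J_t$, then $\phi,\psi\le0$ on $\R$.} By \eqref{1d}, $\phi/g$ and $\psi/h$ tend to $0$ at infinity. If the claim fails, $\max\{\phi/g,\psi/h\}$ therefore attains a positive maximum $\lambda$ over $\R\setminus J_t$, at some point $x_0$. Suppose that $\phi(x_0)=\lambda g(x_0)$; the other case is analogous. Then $\lambda g-\phi\ge0$ on $\R$, with equality at $x_0$. At this point, by \eqref{super},
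\[\mathcal D\phi\le\lambda\mathcal Dg<\lambda(v_2^2g-2\bar u\bar vh)\le v_2^2\phi-2\bar u\bar v\,\psi_+.\]
This contradicts \eqref{diff}.

\emph{Step 3: sliding.} By monotonicity,
\[\phi\le u_2(-t/2)-u_1(-L)\ \text{ on }[-t-L,-t/2],\qquad\phi\le u_2(L)-u_1(t/2)\ \text{ on }[-t/2,L].\]
So $\phi<0$ on $J_t$ for large $t$, and likewise $\psi<0$. By Step 2, there is a least $T\ge0$ such that $\phi,\psi\le0$ on $\R$ for all $t\ge T$.

Suppose that both functions are negative everywhere for $t=T$. Then $T>0$, because $u_1(0)=u_2(0)$. They stay negative on $J_t$ for $t$ near $T$, and Step 2 contradicts the choice of $T$.

So for $t=T$ one of them, say $\phi$, vanishes at some point. There $\mathcal D\phi\ge0$ by \eqref{diff}, and this point is a global maximum. Hence $\phi\equiv0$, and then \eqref{diff} gives $\psi\equiv0$.
\end{proof}

For completeness we construct a symmetric solution, by the method of \cite{BTWW}.

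\begin{proof}[Proof of existence]
Minimize
\[\int_{B_R^+}y^a(|\nabla u|^2+|\nabla v|^2)+\int_{-R}^Ru^2v^2\,dx\]
among pairs with $v(x,y)=u(-x,y)$ which equal $\bU_1$ on the curved boundary $\partial^+B_R^+$. By truncation there is a bounded nonnegative minimizer $\bu$. By the symmetry of the functional, it solves \eqref{eqk} in $B_R^+$ with $\kappa=1$. For $r\le R$ define
\[H_0=r^{-1-a}\int_{\partial^+B_r^+}y^a|\bu|^2,\qquad I_0=r^{-a}\int_{-r}^ru^2v^2,\qquad N_0=\frac{r^{-a}\int_{B_r^+}y^a|\nabla\bu|^2+I_0}{H_0}.\]
Testing the equations with $\bu$, and using \eqref{stat} with radial fields, gives Almgren's formulas
\[r(\log H_0)'=2(N_0+I_0/H_0),\qquad rN_0'\ge2sI_0/H_0.\]
Comparison of the energy with that of $\bU_1$ gives $N_0(R)\le s$. As in Lemma \ref{mono}, it follows that $H_0(r_2)\le3(r_2/r_1)^{2s}H_0(r_1)$ for $r_1\le r_2\le R$. Since $H_0(R)=cR^{2s}$, we get $H_0(r)\ge cr^{2s}/3$.

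So for large $R$ there is $\lambda\in(0,C]$ with $\lambda^{2s}H_0(\lambda)=1$. The solution $\lambda^s\bu(\lambda z)$ has $H_0(1)=1$ and $H_0(r)\le3r^{2s}$ for $1\le r\le R/\lambda$. By the local maximum principle it is bounded by $C(1+|z|)^s$ in $B^+_{R/(2\lambda)}$.

Letting $R\to+\infty$, we obtain a nontrivial, nonnegative entire solution with this growth and with $v(x,y)=u(-x,y)$. By Lemma \ref{liouville} it is the extension of its trace. The trace is positive by the strong maximum principle, so it solves \eqref{eq}--\eqref{growth}.
\end{proof}

\end{document}
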